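\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*),nosep}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem*{question*}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
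\newcommand{\cF}{\mathscr{F}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\El}{{\textstyle\int}}
\newcommand{\Ind}{\mathbf{Ind}}
\newcommand{\Sind}{\mathbf{Sind}}
\newcommand{\Psh}{\mathbf{Psh}}
\newcommand{\Cospan}{\mathbf{Cospan}}
\newcommand{\Modi}{\mathbf{Mod}_{\mathrm{inj}}}
\DeclareMathOperator*{\Colim}{Colim}

\title[A finitely presented monoid universal for generalized varieties]{A finitely presented monoid whose cocompletion under sifted colimits is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sifted colimit, generalized variety, finitely accessible category, continuous category, finitely presented monoid}
\subjclass[2020]{18C35, 20M05}

\begin{document}
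\begin{abstract}
We show that the cocompletion of a finitely presented monoid under sifted colimits need not be finitely accessible, or even continuous, which solves a problem of Kawase.
More strongly, there is a single finitely presented monoid $M$ on two generators such that every generalized variety is a retract of a slice of $\Sind(M)$ over an $M$-set.
We also realize the models of any countable theory as the non-flat part of a cocompletion under sifted colimits.
\end{abstract}
\maketitle

\section{Introduction}
A small category $\cA$ has a free cocompletion $\Ind(\cA)$ under filtered colimits and a free cocompletion $\Sind(\cA)$ under sifted colimits.
They form a chain of full subcategories
\[
\Ind(\cA)\subseteq\Sind(\cA)\subseteq\Psh(\cA)
\]
of the presheaf category.
Up to equivalence, the categories $\Ind(\cA)$ are the \textit{finitely accessible categories}, and the categories $\Sind(\cA)$ are the \textit{generalized varieties} of Ad\'amek and Rosick\'y \cite{AR01}.
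These authors observed that generalized varieties are $\aleph_1$-accessible, and asked whether they are always finitely accessible \cite[4.8(2), 4.9(1)]{AR01}.

The category $\Sind(\cA)$ is known to be finitely accessible when $\cA$ has finite coproducts \cite[Example~2.3(2)]{AR01}, when $\cA$ has pullbacks \cite[Theorem~5.1]{Che21}, and when $\cA$ is finite \cite[Corollary~3.4]{Kaw26}.
Kawase recently showed that it is not so in general \cite[Theorem~2.9]{Kaw26}.
His categories have infinitely many objects, and their morphisms carry labels from an infinite alphabet.
He therefore left open the case lying between his positive and negative results:
\begin{question*}[{\cite[Open Problem~3.6]{Kaw26}}]
Does a finite presentation of a category $\cC$ force $\Sind(\cC)$ to be finitely accessible?
\end{question*}

One might hope at least for \textit{continuity} in the sense of Johnstone and Joyal \cite{JJ82}.
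A category $\cK$ with filtered colimits is continuous if the colimit functor $\Ind(\cK)\to\cK$ has a left adjoint; this is weaker than finite accessibility.
Our first result rules out both.
Let $S=\{1,d_0,d_1\}$ be the monoid with $sd_i=d_i$ for all $s\in S$.

\begin{thmA}
The monoid $M_0=\{(s,v)\in S\times\bN^2\mid s=1\text{ or }v\neq0\}$ is finitely presented, and $\Sind(M_0)$ is neither finitely accessible nor continuous.
\end{thmA}

Our main result shows that, up to slices and retracts, finite presentability is no restriction at all.
For $W\in\Psh(\cC)$, let $\Sind(\cC)/W$ be the category of morphisms $P\to W$ with $P\in\Sind(\cC)$; we do not require $W\in\Sind(\cC)$.

\begin{thmB}
There is a finitely presented monoid $M$ on two generators with the following property.
For every generalized variety $\cK$, there are a right $M$-set $W$ and functors
\[
\cK\longrightarrow\Sind(M)/W\longrightarrow\cK
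\]
which preserve sifted colimits and whose composite is isomorphic to the identity.
\end{thmB}
\noindent
No countability or effectivity is assumed of $\cK$.
Thus a property inherited by such slices and retracts holds for all generalized varieties as soon as it holds for $\Sind(M)$.
The number of generators is optimal (Corollary~\ref{cor:cyclic}).
The method also shows that finite accessibility of $\Sind(N)$ cannot be decided from a finite presentation of a monoid $N$ (Theorem~\ref{thm:undecidable}).

Our last result shows how complicated generalized varieties can be.

\begin{thmC}
For every countable geometric theory $\bT$, there is a countable category $\cA$ with finite hom-sets such that the full subcategory $\Sind(\cA)\setminus\Ind(\cA)$ is equivalent to the category of models of $\bT$ and injective homomorphisms.
\end{thmC}

The three theorems are proved in Sections~\ref{sec:counter}, \ref{sec:universal} and~\ref{sec:nonflat}, respectively.
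Theorem~A uses two ideas from \cite{Kaw26}: a sifted, non-filtered factor is attached only to morphisms that raise a degree, and one object is exhausted by two transverse chains.
Our addition is that two families of half-planes in $\bZ^2$ can serve as the chains, so that translation symmetry reduces the example to finitely many generators and relations.
Theorem~C comes from carrying out the same construction along an arbitrary ideal of morphisms and classifying the non-flat objects that appear.

Theorem~B is modelled on Higman's universal finitely presented group \cite{Hig61}, and it uses Murskii's embedding theorem for semigroups \cite{Mur67}.
An embedding of monoids does not by itself provide a retraction between cocompletions.
The main step is to supply one by means of a transducer, which reads words of the large monoid and writes morphisms of the small category.
In a related direction, Carcac\'ia-Campos \cite{Car26} realizes homotopy types by actions of a fixed monoid; we do not use his results.

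\section{A finitely presented counterexample}\label{sec:counter}
\begin{notation}
For $P\in\Psh(\cC)$ we write $x\cdot f$ for $P(f)(x)$, so the category of elements $\El P$ has morphisms $f\colon x\cdot f\to x$.
A monoid is a one-object category with $m\circ n=mn$; its presheaves are right actions.
The Yoneda embedding is denoted by $\yo$.
For a functor $F$ between small categories, $F^*$ denotes restriction of presheaves and $F_!$ its left adjoint.
\end{notation}

We use the following standard facts; see \cite{AR01}.
A small category is sifted if and only if it is non-empty and each category $\Cospan(x,y)$ of cospans $x\to\cdot\leftarrow y$ is connected.
A presheaf $P$ lies in $\Sind(\cC)$ if and only if $\El P$ is sifted, and it lies in $\Ind(\cC)$ if and only if $\El P$ is filtered; in the latter case it is called \textit{flat}.
These subcategories of $\Psh(\cC)$ are closed under sifted and filtered colimits, respectively, and hence under retracts.
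They are preserved by the functors $F_!$.
The equivalence $\Psh(\cC)/W\simeq\Psh(\El W)$ does not change categories of elements, so it restricts to
\begin{equation}\label{eq:slice}
\Sind(\cC)/W\simeq\Sind(\El W).
\end{equation}
Sifted colimits in this slice are created by the projection to $\Sind(\cC)$.

We first isolate the property that will be violated.

\begin{definition}
Let $\cK$ have filtered colimits.
A morphism $f\colon Y\to X$ is \textit{weakly compact} if, for every morphism $g\colon X\to\Colim_jZ_j$ to a filtered colimit, $gf$ factors through some coprojection.
We call $\cK$ \textit{approximable} if every object is the colimit of a small filtered diagram whose coprojections are weakly compact.
\end{definition}

\begin{lemma}\label{lem:approx}\leavevmode
\begin{enumerate}
\item Finitely accessible categories and continuous categories are approximable.
\item Let $J\colon\cK\to\cL$ and $R\colon\cL\to\cK$ preserve filtered colimits, where both categories have them, and let $RJ\cong\id$. If $\cL$ is approximable, so is $\cK$.
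\item If $\Sind(\cC)$ is approximable, so is $\Sind(\cC)/W$ for every $W\in\Psh(\cC)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A morphism with finitely presentable domain is weakly compact, which settles the first case.
Suppose that $\Colim\colon\Ind(\cK)\to\cK$ has a left adjoint $L$.
The right adjoint of $\Colim$ is fully faithful, hence so is $L$.
Thus $X\cong\Colim_iX_i$, where $(X_i)$ is a filtered diagram representing $LX$.
A morphism $X\to\Colim_jZ_j$ is induced by its transpose $(X_i)\to(Z_j)$ in $\Ind(\cK)$, whose restriction to each $X_i$ factors through some $Z_j$.

(ii) Write $JX=\Colim_iY_i$ with weakly compact coprojections $c_i$, so that $X\cong\Colim_iRY_i$.
Given $g\colon X\to\Colim_jZ_j$, the morphism $J(g)c_i$ factors through some $JZ_j$.
Applying $R$ shows that $RY_i\to X$ is weakly compact.

(iii) Filtered colimits in the slice are computed in $\Sind(\cC)$, and any factorization of a morphism over $W$ through a coprojection over $W$ is automatically over $W$.
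\end{proof}

\begin{construction}[The category $\cB_I$]\label{con:BI}
Let $\cB$ be a small category and $I$ an \textit{ideal} of $\cB$, that is, a set of morphisms closed under composition with arbitrary morphisms on either side.
Let $\cB_I\subseteq S\times\cB$ be the subcategory with the same objects as $\cB$ and with
\[
\cB_I(b,b')=\{(s,f)\in S\times\cB(b,b')\mid s=1\text{ or }f\in I\}.
\]
We write $\sigma\colon\cB_I\to S$ and $\pi\colon\cB_I\to\cB$ for the projections.
A presheaf on $\cB$ is \textit{$I$-divisible} if each of its elements has the form $x\cdot h$ with $h\in I$.
\end{construction}

\begin{lemma}\label{lem:sifted}
If $X\in\Psh(\cB)$ is flat and $I$-divisible, then $\pi^*X\in\Sind(\cB_I)\setminus\Ind(\cB_I)$.
\end{lemma}
\begin{proof}
Let $\cE=\El X$, and let $H$ be the ideal of its morphisms lying over $I$.
Then $\El\pi^*X=\cE_H$, the category $\cE$ is filtered, and every object of $\cE$ is the domain of a member of $H$.

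Write $(s,f;t,g)$ for the cospan in $\cE_H$ with legs $(s,f)$ and $(t,g)$.
Since $\cE$ is filtered, the cospans of the form $(1,f;1,g)$ on a given pair of objects exist and are connected to one another.
It remains to connect $(s,f;t,g)$ to $(1,f;1,g)$ when $(s,t)\ne(1,1)$.
By symmetry we may assume $t\neq1$, so that $st=tt=t$.
Choose $h\in H$ whose domain is the vertex of the cospan.
Then
\begin{align*}
(1,h)\circ(s,f;t,g)&=(s,hf;t,hg)=(s,h)\circ(1,f;t,g),\\
(t,h)\circ(1,f;t,g)&=(t,hf;t,hg)=(t,h)\circ(1,f;1,g).
\end{align*}
Hence $\cE_H$ is sifted.
It is not filtered: for $h\in H$, no morphism coequalizes $(d_0,h)$ and $(d_1,h)$, because $sd_0\neq sd_1$ for all $s\in S$.
\end{proof}

The monoid $M_0$ of Theorem~A is $\cB_I$ for $\cB=\bN^2$ and $I=\bN^2\setminus\{0\}$.

\begin{lemma}\label{lem:fp}
The monoid $M_0$ is presented by the six generators $x_s=(s,(1,0))$ and $y_s=(s,(0,1))$, for $s\in S$, and the relations
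\[
p_sq_t=p_{st}q_1,\qquad x_sy_1=y_sx_1\qquad(p,q\in\{x,y\};\ s,t\in S).
\]
\end{lemma}
\begin{proof}
The relations hold in $M_0$.
Applying the first family from right to left, we can make every subscript of a non-empty word equal to $1$, except possibly the first.
The second family then moves all letters $x$ in front of all letters $y$, leaving the subscripts in place.
Each $(s,v)$ with $v\neq0$ is the value of exactly one word of the resulting form, and the identity is the value of the empty word only.
\end{proof}

\begin{notation}[The $M_0$-sets $Z$, $U_n$ and $V_n$]
Let $Z=\bZ^2$ with the action $z\cdot(s,v)=z-v$.
For $n\in\bN$, consider the invariant subsets $U_n=\{z\mid z_1\le n\}$ and $V_n=\{z\mid z_2\le n\}$.
\end{notation}

As $\bN^2$-sets, all of these have as category of elements a directed poset without a maximal element.
By Lemma~\ref{lem:sifted}, they belong to $\Sind(M_0)\setminus\Ind(M_0)$.

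\begin{fact}[{\cite[Lemma~2.6]{Kaw26}}]\label{fact:terminal}
In a sifted category, an object that is the domain of no morphism other than its identity is terminal.
\end{fact}

\begin{proposition}\label{prop:rep}
If $f\colon P\to Z$ is weakly compact in $\Sind(M_0)$, then $P$ is representable.
\end{proposition}
\begin{proof}
We have $Z=\Colim_nU_n=\Colim_nV_n$ in $\Sind(M_0)$, so the image of $f$ lies in $U_m\cap V_n$ for some $m$ and $n$.
As $P$ is non-empty, we can choose $p\in P$ maximizing the sum of the coordinates of $f(p)$.
If $p=q\cdot(s,v)$, then $f(q)=f(p)+v$.
This forces $v=0$, hence $s=1$ and $q=p$.
By Fact~\ref{fact:terminal}, $p$ is terminal in $\El P$.
\end{proof}

Together with Lemma~\ref{lem:fp}, the following proves Theorem~A.

\begin{theorem}\label{thm:A}
The category $\Sind(M_0)$ is not approximable. In particular, it is neither finitely accessible nor continuous.
\end{theorem}
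\begin{proof}
Otherwise, Proposition~\ref{prop:rep} would exhibit $Z$ as a filtered colimit of representables, whereas $Z$ is not flat.
The second assertion follows from Lemma~\ref{lem:approx}(i).
\end{proof}

\section{A universal monoid}\label{sec:universal}
\begin{definition}
For small categories $\cA$ and $\cC$, write $\cA\preceq\cC$ if there are $W\in\Psh(\cC)$ and functors $J\colon\Sind(\cA)\to\Sind(\cC)/W$ and $R\colon\Sind(\cC)/W\to\Sind(\cA)$ that preserve sifted colimits and satisfy $RJ\cong\id$.
\end{definition}

Theorem~B asserts that $\cA\preceq M$ for one monoid $M$ and all small $\cA$.
We reach $M$ in several steps.

\begin{lemma}\label{lem:trans}
The relation $\preceq$ is transitive.
\end{lemma}
\begin{proof}
Let $V\in\Psh(\cB)$ witness $\cA\preceq\cB$, and let $W\in\Psh(\cC)$ witness $\cB\preceq\cC$.
Put $\cE=\El W$.
By \eqref{eq:slice}, we have functors $J\colon\Sind(\cB)\to\Sind(\cE)$ and $R\colon\Sind(\cE)\to\Sind(\cB)$ preserving sifted colimits, and an isomorphism $\varepsilon\colon RJ\to\id$.
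The cocontinuous extension $\Psh(\cE)\to\Psh(\cB)$ of $R\yo$ agrees with $R$ on $\Sind(\cE)$ and has a right adjoint.
Let $V'$ be the value of this right adjoint at $V$.

Then $\Sind(\cE)/V'$ is the category of pairs $(Q,v\colon RQ\to V)$, with sifted colimits computed on $Q$.
The functors
\[
(P,v)\mapsto(JP,v\varepsilon_P),\qquad(Q,v)\mapsto(RQ,v)
\]
preserve sifted colimits and make $\Sind(\cB)/V$, and therefore $\Sind(\cA)$, a retract of $\Sind(\cE)/V'\simeq\Sind(\El V')$.
Finally, $\El V'\to\cE\to\cC$ is a composite of discrete fibrations, so $\El V'$ is the category of elements of a presheaf on $\cC$.
\end{proof}

The first step replaces all small categories by one countable category.
A \textit{presentation} $\Pi$ is a graph together with a set of pairs of parallel paths, and $\langle\Pi\rangle$ is the category it presents.
Paths are written in the order of composition.

\begin{construction}[The category $\cU$]
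Call a finite presentation \textit{standard} if its vertex set and its edge set are initial segments of $\bN$.
An \textit{embedding} of standard presentations is a graph morphism that is strictly increasing on vertices and on edges and sends relations to relations.
Define $\cU$ as follows.
\begin{description}
\item[Object] A pair $(\Pi,x)$ of a standard presentation and a vertex of it.
\item[Morphism] A morphism $(\Pi,x)\to(\Pi',x')$ is a pair $(\iota,f)$ of an embedding $\iota\colon\Pi\to\Pi'$ and a morphism $f\colon\iota(x)\to x'$ in $\langle\Pi'\rangle$.
\item[Composition] $(\iota',f')\circ(\iota,f)=(\iota'\iota,f'\circ\iota'(f))$.
\end{description}
\end{construction}

\begin{proposition}\label{prop:U}
Every small category $\cA$ satisfies $\cA\preceq\cU$.
\end{proposition}
\begin{proof}
Fix a presentation of $\cA$, of any size, and linear orders on its vertices and on its edges.
Its finite subpresentations form a directed poset $\Lambda$.
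Let $\cE$ have as objects the pairs $(\Pi,x)$ with $\Pi\in\Lambda$ and $x$ a vertex of $\Pi$.
The set of morphisms $(\Pi,x)\to(\Pi',x')$ is $\langle\Pi'\rangle(x,x')$ if $\Pi\subseteq\Pi'$, and is empty otherwise.

Each $\Pi\in\Lambda$ has a unique order-preserving isomorphism to a standard presentation, and this defines a functor $\cE\to\cU$.
It is a discrete fibration, because an embedding into the standard copy of $\Pi'$ is induced by exactly one subpresentation of $\Pi'$, consisting of the images of the vertices, edges and relations.
By \eqref{eq:slice}, it suffices to exhibit $\Sind(\cA)$ as a retract of $\Sind(\cE)$.

Let $p\colon\cE\to\cA$ be the functor $(\Pi,x)\mapsto x$, and fix $x\in\cA$.
As $\Pi$ ranges over the members of $\Lambda$ containing $x$, the objects $(\Pi,x)$ and the empty paths form a directed diagram in $\cE$.
A path, or a derivation of an equality between paths, involves only finitely many edges and relations.
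Hence
\[
\cA(x_0,x)\cong\Colim_\Pi\cE\bigl((\Pi_0,x_0),(\Pi,x)\bigr)
\]
naturally in $(\Pi_0,x_0)$; that is, $p^*\yo x\cong\Colim_\Pi\yo(\Pi,x)$.
In particular, $p^*\yo x$ is flat.
The functor $p_!$ sends this diagram to the constant diagram at $\yo x$, and the counit $p_!p^*\yo x\to\yo x$ restricts to the identity on each term, so it is invertible.
Since $p^*$ and $p_!$ are cocontinuous, $p^*$ maps $\Sind(\cA)$ into $\Sind(\cE)$, and the counit $p_!p^*\to\id$ is invertible.
\end{proof}

The remaining steps all use the following device.

\begin{definition}
Let $M$ be a monoid with a given presentation and $\cA$ a small category.
A \textit{transducer} from $M$ to $\cA$ consists of a set $W$ of \textit{states}, an object $\rho(w)\in\cA$ for each state, and, for each state $w$ and generator $\gamma$, a state $w\cdot\gamma$ and an \textit{output} $\rho(w,\gamma)\colon\rho(w\cdot\gamma)\to\rho(w)$.
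These data extend to words by
\[
w\cdot(uv)=(w\cdot u)\cdot v,\qquad\rho(w,uv)=\rho(w,u)\circ\rho(w\cdot u,v),
\]
the empty word fixing each state with identity output.
We require that, from every state, the two sides of each defining relation lead to the same state with the same output.

A \textit{section} of the transducer consists of a state $w_x$ with $\rho(w_x)=x$ for each object $x$, and an element $i(f)\in M$ for each morphism $f\colon x\to x'$, such that
\[
w_{x'}\cdot i(f)=w_x,\qquad\rho(w_{x'},i(f))=f,\qquad i(g\circ f)=i(g)i(f).
\]
We do not require $i$ to preserve identities.
When we describe a transducer, all unspecified outputs are identities.
\end{definition}

\begin{lemma}\label{lem:transducer}
If there is a transducer from $M$ to $\cA$ with a section, then $\cA\preceq M$.
\end{lemma}
\begin{proof}
The states form a right $M$-set $W$, and the outputs define a functor $\rho\colon\El W\to\cA$.
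Each $i(f)$ is a morphism $w_x\to w_{x'}$ in $\El W$, and $e_x=i(\id_x)$ is an idempotent on $w_x$.
Let $Kx\in\Sind(\El W)$ be the retract of $\yo w_x$ that splits $\yo e_x$.
Since $e_{x'}i(f)=i(f)=i(f)e_x$, the morphisms $i(f)$ make $K$ a functor $\cA\to\Sind(\El W)$.
Since $\rho$ sends $e_x$ to $\id_x$ and $i(f)$ to $f$, we have $\rho_!K\cong\yo$.
Let $J$ be the extension of $K$ to $\Sind(\cA)$ preserving sifted colimits.
Then $\rho_!J\cong\id$, and \eqref{eq:slice} completes the proof.
\end{proof}

A \textit{positive presentation} of a category is a graph on its objects, with relations between parallel non-empty paths, such that the morphisms are the non-empty paths modulo the congruence generated by the relations.
Any presentation yields a positive one: add a loop for each identity, substitute these loops for empty paths, and impose the unit laws.
This process preserves finiteness and recursive enumerability.

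Coding generators by words in two letters is a classical technique; compare \cite{Eva52}.
We need it in the following form.

\begin{lemma}\label{lem:two}
Let $\cA$ have a positive presentation with a finite or infinite list of edges $g_1,g_2,\dots$ and a set $\mathcal R$ of relations.
For a path $u$, let $\bar u$ be the word obtained by replacing each $g_n$ with $ab^na$.
Then
\[
\cA\preceq\langle a,b\mid\bar u=\bar v\ \text{ for }(u,v)\in\mathcal R\rangle.
\]
\end{lemma}
\begin{proof}
Take as states the pairs $(x,k)$ with $x\in\cA$ and $k\in\bN\cup\{\infty\}$, and put $\rho(x,k)=x$.
The letter $b$ sends $(x,k)$ to $(x,k+1)$, where $\infty+1=\infty$.
The letter $a$ fixes $(x,0)$.
If there is an edge $g_k\colon x'\to x$, then $a$ sends $(x,k)$ to $(x',0)$ with output $g_k$.
In all other cases, $a$ sends $(x,k)$ to $(x,\infty)$.

Let $u\colon x'\to x$ be a non-empty path.
From $(x,0)$, the word $\bar u$ leads to $(x',0)$ and outputs the morphism represented by $u$.
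From $(z,0)$ with $z\neq x$, and from any $(z,\infty)$, it leads to $(z,\infty)$ with identity output.
Thus each relation $\bar u=\bar v$ is respected at all states $(z,0)$ and $(z,\infty)$.
From an arbitrary state, the common first letter $a$ of $\bar u$ and $\bar v$ leads to a state of one of these two forms.
There $a$ does nothing, so the remaining parts of the two words behave as $\bar u$ and $\bar v$ do.
Hence the relation is respected at every state.
A section is given by $w_x=(x,0)$ and $i(u)=\bar u$, and Lemma~\ref{lem:transducer} applies.
\end{proof}

\begin{fact}[Murskii \cite{Mur67}]\label{fact:murskii}
Every semigroup with finitely many generators and a recursively enumerable set of defining relations embeds in a finitely presented semigroup.
\end{fact}

One extra generator turns this embedding into a retraction.

\begin{proposition}\label{prop:higman}
Let $N$ be a monoid with finitely many generators and a recursively enumerable set of defining relations.
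Then $N\preceq M'$ for some finitely presented monoid $M'$.
\end{proposition}
\begin{proof}
Passing to a positive presentation, we see that $N$ satisfies the hypothesis of Fact~\ref{fact:murskii} as a semigroup.
Let $G$ be a finite set generating $N$ as a semigroup.
Embed $N$ in a finitely presented semigroup and adjoin a new identity to the latter.
This gives a finitely presented monoid $T$ containing $N$ as a subsemigroup.
Let $M'$ be obtained from a finite presentation of $T$ by adding a generator $e$ and the finitely many relations
\[
ege=ge\qquad(g\in G).
\]
We claim that $ene=ne$ in $M'$ for all $n\in N$.
Indeed, if this holds for $n$, then for $g\in G$ we get $egne=egene=gene=gne$.

Define a transducer from $M'$ to $N$ with $T$ as its set of states.
The generators of $T$ act by right multiplication.
The letter $e$ sends a state $t\in N$ to $1_T$ with output $t$, and it fixes each state $t\notin N$.
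The relations of $T$ are clearly respected.
From a state $t\notin N$, the words $ege$ and $ge$ behave identically, since the first $e$ does nothing.
From a state $t\in N$, both lead to $1_T$; the former outputs $t$ and then $g$, and the latter outputs $tg$.
So all relations are respected.

The state $1_T$ and the elements $i(n)=ne$ form a section.
Indeed, $ne$ leads from $1_T$ to $1_T$ with output $n$, and $i(n)i(n')=nen'e=nn'e=i(nn')$.
Lemma~\ref{lem:transducer} now gives $N\preceq M'$.
\end{proof}

We can now prove Theorem~B.

\begin{theorem}\label{thm:B}
There is a finitely presented monoid $M$ on two generators such that $\cA\preceq M$ for every small category $\cA$.
\end{theorem}
\begin{proof}
We describe a positive presentation of $\cU$.
The edges $(\Pi,x)\to(\Pi',x')$ are the pairs $(\iota,u)$ of an embedding and a possibly empty path $u\colon\iota(x)\to x'$ in $\Pi'$.
The relations are
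\[
(\iota',u')(\iota,u)=(\iota'\iota,u'\iota'(u)),\qquad\text{and}\qquad(\iota,u)=(\iota,v)\ \text{ whenever $u=v$ in $\langle\Pi'\rangle$}.
\]
The first family reduces every non-empty path to an edge, and the second identifies the edges that represent the same morphism.
The edges, with their endpoints, form a decidable set of finite objects, so they can be listed computably without repetition.
The set of relations is then recursively enumerable, because the valid equalities in $\langle\Pi'\rangle$ can be enumerated uniformly in $\Pi'$.

Lemma~\ref{lem:two} gives $\cU\preceq N$ for a monoid $N$ with two generators and a recursively enumerable set of relations.
Proposition~\ref{prop:higman} gives $N\preceq M'$ with $M'$ finitely presented.
Applying Lemma~\ref{lem:two} to a finite positive presentation of $M'$ gives $M'\preceq M$, where $M$ has two generators and finitely many relations.
None of these choices depends on $\cA$.
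By Proposition~\ref{prop:U}, we have
\[
\cA\preceq\cU\preceq N\preceq M'\preceq M,
\]
and Lemma~\ref{lem:trans} concludes the proof.
\end{proof}

Transducers also show that there is no effective way of separating the counterexamples from the other finitely presented monoids.
The presentation used below is the one underlying Markov's undecidability theorem \cite{Mar51}.

\begin{theorem}\label{thm:undecidable}
No algorithm decides, given a finite presentation of a monoid $N$, whether $\Sind(N)$ is finitely accessible.
The same holds for continuity.
\end{theorem}
\begin{proof}
Fix a finitely presented monoid $T$ with undecidable word problem \cite{Pos47}.
Given words $u$ and $v$ in its generators, take the disjoint union of the presentations of $M_0$ and $T$, and add generators $c,c'$ and the relations
\[
cuc'=1,\qquad cvc'\gamma=cvc'\quad\text{for every generator $\gamma$, including $c$ and $c'$}.
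\]
Call the resulting monoid $N_{u,v}$.
If $u=v$ in $T$, then $N_{u,v}$ is trivial.
In that case $\Sind(N_{u,v})$ is equivalent to the terminal category, which is finitely accessible and continuous.

Suppose $u\neq v$ in $T$.
We define a transducer from $N_{u,v}$ to $M_0$.
Its states are the finite sequences of elements of $T$ and one further state $*$, which every generator fixes with identity output.
On a sequence, the generators act as follows.
A generator of $M_0$ fixes the sequence and outputs itself.
A generator of $T$ multiplies the last entry on the right, and fixes the empty sequence.
The letter $c$ appends the entry $1$.
The letter $c'$ deletes the last entry if it exists and equals $u$, and otherwise leads to $*$.

The relations of $M_0$ and $T$ are respected.
The word $cuc'$ fixes every state and $cvc'$ sends every state to $*$, both with identity output, so the other relations are respected too.
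The empty sequence and the canonical homomorphism $M_0\to N_{u,v}$ form a section.
Thus $M_0\preceq N_{u,v}$.
By Theorem~\ref{thm:A} and Lemma~\ref{lem:approx}, $\Sind(N_{u,v})$ is neither finitely accessible nor continuous.
An algorithm for either property would therefore solve the word problem of $T$.
\end{proof}

\section{The non-flat part of the cocompletion}\label{sec:nonflat}
We now return to Construction~\ref{con:BI} and prove a converse to Lemma~\ref{lem:sifted}.

\begin{lemma}\label{lem:mono}
Let $\cB$ be a small category in which every morphism is monic, and let $F\colon\cD\to\cB$ be a functor with $\cD$ sifted.
For every $f\colon x\to y$ in $\cD$ and every $(u,v)\in\Cospan(x,y)$, we have $F(u)=F(v)F(f)$.
Consequently, $F$ identifies parallel morphisms, and $\Sind(\cB)=\Ind(\cB)$.
\end{lemma}
\begin{proof}
Since $F(m)$ is monic, the equation holds for a cospan $(u,v)$ if and only if it holds for $(mu,mv)$.
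It holds for $(f,\id)$, hence for all cospans by connectedness.
The cospan $(g,\id)$ gives $F(g)=F(f)$ for each $g$ parallel to $f$.
For $X\in\Sind(\cB)$, applying this to the faithful functor $\El X\to\cB$ shows that $\El X$ is a directed preorder.
\end{proof}

\begin{corollary}\label{cor:cyclic}
The least number of generators of a finitely presented monoid $N$ for which $\Sind(N)$ is not finitely accessible is two.
In particular, Theorem~\ref{thm:B} fails for one generator.
\end{corollary}
\begin{proof}
A monoid with one generator is either $\bN$, which is covered by Lemma~\ref{lem:mono}, or finite, which is covered by \cite[Corollary~3.4]{Kaw26}.
On the other hand, $\Sind(N)$ is not finitely accessible whenever $M_0\preceq N$, by Theorem~\ref{thm:A} and Lemma~\ref{lem:approx}.
Lemmas~\ref{lem:fp} and~\ref{lem:two} give an explicit finitely presented such $N$ on two generators.
\end{proof}

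\begin{lemma}\label{lem:S}
A non-flat $\Sigma\in\Sind(S)$ has exactly one element.
\end{lemma}
\begin{proof}
Any finitely many elements of $\Sigma$ lie in a common subset $\xi S$, which has at most three elements.
Hence $\Sigma=\xi S$ for some $\xi$.
If $\xi d_0\neq\xi d_1$, then $\Sigma$ is isomorphic to $S$ or to its retract $d_0S$, so it is flat.
If $\xi d_0=\xi d_1\neq\xi$, then the identity is the only morphism from $\xi$ in $\El\Sigma$, and Fact~\ref{fact:terminal} would make $\Sigma$ representable.
Therefore $\xi d_0=\xi d_1=\xi$.
\end{proof}

\begin{proposition}\label{prop:classify}
Let $\cB$ be a small category in which every morphism is monic, and let $I$ be an ideal of $\cB$.
Then $\pi^*$ is an equivalence from the full subcategory of flat $I$-divisible presheaves on $\cB$ to $\Sind(\cB_I)\setminus\Ind(\cB_I)$.
\end{proposition}
\begin{proof}
Since $\pi$ is full and bijective on objects, $\pi^*$ is fully faithful.
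In view of Lemma~\ref{lem:sifted}, only essential surjectivity remains.
Let $P\in\Sind(\cB_I)$ be non-flat, and put $\cD=\El P$.
We also write $\sigma$ and $\pi$ for the induced functors on $\cD$, which are jointly faithful.
A morphism $u$ of $\cD$ lies \textit{over $I$} if $\pi(u)\in I$.

We first show that every object of $\cD$ is the domain of a morphism over $I$.
Suppose that $x$ is not, and let $f,g\colon y\to z$ be parallel.
Choose a cospan $(k,l)\in\Cospan(z,x)$.
A morphism $m\colon(u,v)\to(mu,mv)$ in $\Cospan(y,x)$ cannot lie over $I$, since $mv$ has domain $x$.
Hence $\sigma(m)=1$, and so $\sigma(u)$ is constant on the connected category $\Cospan(y,x)$.
The cospans $(kf,l)$ and $(kg,l)$ give $\sigma(kf)=\sigma(kg)$.
Also $\pi(kf)=\pi(kg)$ by Lemma~\ref{lem:mono}, so $kf=kg$.
Thus $\cD$ is filtered, a contradiction.

Put $\Sigma=\sigma_!P\in\Sind(S)$ and $X=\pi_!P\in\Sind(\cB)$.
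Since sifted colimits of sets commute with finite products, we have a map
\[
\eta\colon P(b)\cong\Colim_{z\in\cD}\cB_I(b,\pi z)\longrightarrow\Colim_{z\in\cD}\bigl(S\times\cB(b,\pi z)\bigr)\cong\Sigma\times X(b).
\]
It is natural in $b\in\cB_I$, where $(\xi,x)\cdot(s,f)=(\xi s,x\cdot f)$.
We construct its inverse.
Fix $z\in\cD$ and $(s,f)\in S\times\cB(b,\pi z)$.
For $u\colon z\to w$ over $I$, put
\[
\theta(u)=w\cdot(\sigma(u)s,\pi(u)f)\in P(b).
\]
Then $\theta(mu)=\theta(u)$ for every morphism $m$ from $w$.
By Lemma~\ref{lem:mono}, every $(v,v')\in\Cospan(z,w)$ satisfies $\pi(v)=\pi(v')\pi(u)\in I$.
So $\theta(v)$ is defined for all such cospans, and it is constant by connectedness.
Given another $u'\colon z\to w'$ over $I$, choose $(k,k')\in\Cospan(w,w')$.
Comparing $(u,\id)$ with $(k'u',k)$ gives $\theta(u)=\theta(k'u')=\theta(u')$.

Thus $\theta$ depends only on $(z,s,f)$.
It is compatible with each $m\colon z\to z'$, as one sees by using a morphism $u$ over $I$ at $z'$ and the morphism $um$ at $z$.
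Hence it descends to the colimit.
If $(s,f)$ belongs to $\cB_I$, then $\theta(u)=z\cdot(s,f)$, so $\theta\eta=\id$.
Moreover, $(z,s,f)$ and $(w,\sigma(u)s,\pi(u)f)$ represent the same element of the colimit, so $\eta\theta=\id$.
This proves $P\cong\Sigma\times X$.

The presheaf $X$ is flat by Lemma~\ref{lem:mono}.
It is $I$-divisible, because its element represented by $f\colon b\to\pi z$ equals $[\id_{\pi w}]\cdot(\pi(u)f)$ for any $u\colon z\to w$ over $I$.

Finally, suppose that $\Sigma$ is flat.
By Lemma~\ref{lem:mono}, a parallel pair in $\cD$ with codomain $(\xi,x)$ has the form $(s,f),(t,f)$, where $\xi s=\xi t$.
Flatness gives $\xi=\xi'r$ with $rs=rt$, and divisibility gives $x=x'\cdot h$ with $h\in I$.
Then $(r,h)\colon(\xi,x)\to(\xi',x')$ coequalizes the pair.
So $\cD$ is filtered, again a contradiction.
By Lemma~\ref{lem:S}, $\Sigma$ is a singleton, and hence $P\cong\pi^*X$.
\end{proof}

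By a \textit{countable geometric theory} $\bT$ we mean a countable relational signature together with axioms $\forall\bar x\,(\varphi_n(\bar x)\to\psi_n(\bar x))$ for $n\in\bN$.
Here each $\bar x$ is a finite tuple, and $\varphi_n,\psi_n$ are built from atomic formulas by finite conjunctions, arbitrary disjunctions and existential quantifiers.
Function symbols can be replaced by their graphs.
We allow empty structures, and write $\Modi(\bT)$ for the category of models and injective homomorphisms.
The following is Theorem~C.

\begin{theorem}\label{thm:C}
For every countable geometric theory $\bT$, there is a countable category $\cA$ with finite hom-sets such that $\Sind(\cA)\setminus\Ind(\cA)\simeq\Modi(\bT)$.
\end{theorem}
\begin{proof}
Consider the finite structures in which only finitely many relations are non-empty, and let $\cF$ be a skeleton of the category of these and their injective homomorphisms.
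Every structure is the directed union of its \textit{finite pieces}, which consist of finitely many elements and finitely many of the atomic facts about them.
It follows that $\Ind(\cF)$ is equivalent to the category of all structures and injective homomorphisms.
Formulas of the above kind are preserved by homomorphisms, and if one holds of a tuple in a structure, then it holds of that tuple in some finite piece.

Let $\cB=\cF\times\omega$, where $\omega$ is the ordered set of natural numbers.
This category is countable, has finite hom-sets, and all its morphisms are monic.
Let $I$ consist of those $f\colon(F,m)\to(F',m')$ for which $m<m'$ and
\[
F\models\varphi_n(\bar c)\ \Longrightarrow\ F'\models\psi_n(f\bar c)\qquad\text{for all $n\le m$ and all tuples $\bar c$ in $F$}.
\]
Since homomorphisms preserve $\varphi_n$ and $\psi_n$, the set $I$ is an ideal.

We have $\Ind(\cB)\simeq\Ind(\cF)\times\Ind(\omega)$.
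Explicitly, a flat presheaf $X$ on $\cB$ is given by a structure $A$ and a non-empty initial segment $L\subseteq\omega$.
The set $X(F,m)$ consists of the injective homomorphisms $F\to A$ if $m\in L$, and is empty otherwise.
We claim that $X$ is $I$-divisible if and only if $L=\omega$ and $A\models\bT$.

Suppose that $X$ is $I$-divisible.
Considering the empty piece shows that $L$ has no largest element, so $L=\omega$.
If $A\models\varphi_n(\bar c)$, choose a finite piece $F$ with $F\models\varphi_n(\bar c)$.
Divisibility of the corresponding element of $X(F,n)$ gives $A\models\psi_n(\bar c)$.

Conversely, suppose that $L=\omega$ and $A\models\bT$, and let $x\in X(F,m)$.
There are only finitely many pairs $(n,\bar c)$ with $n\le m$ and $F\models\varphi_n(\bar c)$, and $A\models\psi_n(x\bar c)$ for each of them.
These finitely many formulas hold in a single finite piece $F'$ through which $x$ factors.
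The resulting morphism $(F,m)\to(F',m+1)$ belongs to $I$, which proves the claim.

Thus the flat $I$-divisible presheaves form a category equivalent to $\Modi(\bT)$.
By Proposition~\ref{prop:classify}, we may take $\cA=\cB_I$.
\end{proof}

\begin{example}
By Morleyization \cite[Lemma~D1.5.13]{Joh02}, the models and elementary embeddings of any countable first-order theory are the models and homomorphisms of a countable geometric theory, and these homomorphisms are injective.
Hence each such category occurs as $\Sind(\cA)\setminus\Ind(\cA)$; for instance, so does the category of models of Peano arithmetic and elementary embeddings.
\end{example}

Corollary~\ref{cor:cyclic} determines how many generators a counterexample needs, but we have not determined how many relations it needs.
A free monoid is left cancellative, so at least one is necessary by Lemma~\ref{lem:mono}.

\begin{openproblem}
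Is there a monoid $N$ with a single defining relation such that $\Sind(N)$ is not finitely accessible?
\end{openproblem}

\end{document}
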